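\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HH}{\mathbf{H}^3}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\rs}{\overline{\mathbf{C}}}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbf{C})}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\im}{\operatorname{Im}}

\title{Convex hulls and type-preserving limits of Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

According to a conjecture of J\o rgensen, an algebraically convergent
sequence of discrete, faithful representations can have a geometric
limit larger than its algebraic limit only if new parabolic elements
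appear. Anderson and Canary \cite{AC2} proved this, together with
convergence of the limit sets, when the algebraic limit has non-empty
domain of discontinuity. We give a short proof of their theorem (see
Theorem \ref{main}). Beyond elementary geometry and algebra, it uses
only Ahlfors' finiteness theorem, the Margulis lemma, and the residual
finiteness of finitely generated linear groups. One argument covers
all non-elementary groups. It also gives the known extensions to weakly
type-preserving sequences and to groups with torsion (see Theorem
\ref{general}).

The proof in \cite{AC2} builds on work of Thurston \cite{Th} and on
\cite{AC1}. It decomposes the limit into degenerate, generalized web
and elementary groups, treats these by different methods, and
reassembles them with the Klein--Maskit combination theorems. Evans
\cite{Ev} later weakened the hypothesis on parabolics. The simplest
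earlier proof that we know, and the closest to ours, is due to Biringer
and Souto \cite{BS}. It rests on the tameness theorem of Agol \cite{Ag}
and Calegari and Gabai \cite{CG}, and on the covering theorem of
Thurston and Canary \cite{Ca}, which serve to embed the degenerate ends
of the algebraic limit in the geometric limit. In return, it applies
also when the domain of discontinuity is empty, a case we do not treat.

What is new here is Proposition \ref{overlap}, whose one-page proof
takes the place of both of those theorems. It shows that the convex
core of the algebraic limit, minus a compact set, injects into the
geometric limit, and it needs no information about the topology or
geometry of the ends. We then finish with a gluing argument of the kind
used by Biringer and Souto, applied to a neighborhood of the boundary
of the convex core in place of a compact core.

\section{Preliminaries}

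Here we fix notation and collect some standard facts, with proofs where
these are short. General references are Maskit \cite{Mas} and Marden
\cite{Mar}.

\subsection{Convergence of Kleinian groups}

We write $\Lambda(\Gamma)$ and $\Omega(\Gamma)$ for the limit set and
the domain of discontinuity of a Kleinian group $\Gamma\subset\PSL$.
Suppose that $\Gamma$ is torsion-free. Two non-trivial elements of
$\Gamma$ commute exactly when they share a fixed point in $\rs$, and
they then have the same fixed points. Hence centralizers of non-trivial
elements are abelian. The group $\Gamma$ is elementary exactly when it
is abelian, and it is then either loxodromic cyclic or conjugate to a
discrete group of translations of $\CC$. The {\em Margulis lemma}
provides a universal constant $\mu>0$ such that two elements of
$\Gamma$ commute whenever both move some one point of $\HH$ less than
$\mu$.

For a finitely generated group $G$, let $\calD(G)$ be the set of its
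discrete, faithful representations in $\PSL$. {\em Algebraic}
convergence $\rho_j\to\rho$ means pointwise convergence. Such a
sequence is {\em type-preserving} if, for all $g$ and $j$, the element
$\rho_j(g)$ is parabolic exactly when $\rho(g)$ is.

Closed sets $X_j$ converge to $X$ if $X$ is both the set of limits and
the set of accumulation points of sequences $\{x_j\in X_j\}$. In $\rs$
this is Hausdorff convergence, and for closed subgroups of $\PSL$ it is
called {\em geometric} convergence. Any sequence of closed subgroups
has a subsequence converging geometrically to a closed subgroup. The
convergence $\rho_j\to\rho$ is {\em strong} if, in addition,
$\{\rho_j(G)\}$ converges geometrically to $\rho(G)$.

For the next lemma, compare Section 3 of J\o rgensen and Marden
\cite{JM}.

\begin{lemma}\label{discrete}
Let $G$ be finitely generated, torsion-free and non-abelian. Suppose
that $\rho_j\to\rho$ in $\calD(G)$ and that $\{\rho_j(G)\}$ converges
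geometrically to $\hG$.
\begin{enumerate}
\item If $\rho_j(g_j)\to 1$ along a subsequence, then $g_j=1$ for all
large $j$ in that subsequence.
\item The group $\hG$ is discrete and torsion-free.
\item For each compact $L\subset\HH$ there is $\epsilon>0$ such that no
non-trivial element of any $\rho_j(G)$ moves a point of $L$ less than
$\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the Margulis lemma shows that, for large $j$, the element $g_j$
commutes with $sg_js^{-1}$ for each $s$ in a finite generating set of
$G$. If $g_j\ne1$, then $\rho_j(G)$ preserves the fixed point set of
$\rho_j(g_j)$ and is elementary, contrary to assumption.

By (1), some open neighborhood of the identity meets $\rho_j(G)$
trivially for all large $j$, so $\hG$ is discrete. If
$\gamma=\lim\rho_j(g_j)$ and $\gamma^n=1$ with $n\ge1$, then $g_j^n=1$
for large $j$ by (1), so $g_j=1$ and $\gamma=1$. If (3) failed, then
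along a subsequence non-trivial elements of $\rho_j(G)$ would converge
to an element of $\hG$ fixing a point of $L$. This element is trivial
by (2), which contradicts (1).
\end{proof}

The type-preserving hypothesis enters our proof only through the
following computation, which is also made in \cite{AC2}.

\begin{lemma}\label{abelian}
Let $A$ be a finitely generated free abelian group, and let
$\rho_j\to\rho$ be a type-preserving sequence in $\calD(A)$, with
$\rho\in\calD(A)$. Then the convergence is strong and
$\Lambda(\rho_j(A))\to\Lambda(\rho(A))$. If $\rho(a)$ is parabolic,
there are $\beta_j\to1$ in $\PSL$ with
$\beta_j\rho(a)\beta_j^{-1}=\rho_j(a)$.
\end{lemma}

\begin{proof}
We may assume that $A$ is non-trivial. The limit sets are the fixed
point sets of the images of any one non-trivial element, so they
converge. For strong convergence it is enough to see that $\{a_j\}$
takes finitely many values along any subsequence for which
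$\{\rho_j(a_j)\}$ is bounded.

If $A=\langle a\rangle$ with $\rho(a)$ loxodromic, this holds because
$\rho_j(a^n)$ has translation length $|n|\ell_j$, where $\ell_j$ has a
positive limit. Otherwise we may suppose that $\rho(A)$ fixes $\infty$
and, after conjugating by elements tending to $1$, that each
$\rho_j(A)$ does too. Then $\rho_j(a)(z)=z+\tau_j(a)$ and
$\rho(a)(z)=z+\tau(a)$, where $\tau_j\to\tau$ as real linear maps
$A\otimes\RR\to\CC$. As $\rho$ is discrete and faithful, $\tau$ is
injective. So $|\tau_j(a)|\ge c\|a\|$ for some $c>0$, all $a$ and all
large $j$, which suffices. Composing the conjugating elements with the
maps $z\mapsto\tau_j(a)z/\tau(a)$ gives the $\beta_j$.
\end{proof}

\subsection{The boundary of the convex core}\label{hull}

Throughout this subsection, $\Gamma$ is a finitely generated,
torsion-free, non-elementary Kleinian group with
$\Omega(\Gamma)\neq\emptyset$, and $N=\HH/\Gamma$. Let $CH\subset\HH$
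be the convex hull of $\Lambda(\Gamma)$, and set
\[
C=\{x\in\HH : d(x,CH)\le1\},\qquad S=\partial C/\Gamma,\qquad
W(r)=\{x\in N: d(x,S)\le r\}.
\]
The set $C$ is convex, is a union of closed unit balls, and accumulates
in $\rs$ exactly on $\Lambda(\Gamma)$. For $z\in\Omega(\Gamma)$, the
smallest closed horoball centered at $z$ which meets $C$ does so in a
single point $\eta(z)$. The {\em nearest point retraction}
$\eta:\Omega(\Gamma)\to\partial C$ is continuous, equivariant and onto
(see Epstein and Marden \cite{EM}).

\begin{theorem}[Ahlfors' finiteness theorem \cite{Ah}; see also
\cite{Be} and Chapter 3 of \cite{Mar}]
The surface $\Omega(\Gamma)/\Gamma$ is obtained from finitely many
closed Riemann surfaces by deleting finitely many points. For each
puncture, $\Gamma$ can be conjugated so that it contains
$z\mapsto z+1$, and so that the half-planes $\{\im z>y\}$, for large
$y$, lie in $\Omega(\Gamma)$ and project onto punctured neighborhoods
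of that puncture.
\end{theorem}

The stabilizer of $\infty$ in this statement consists of real
translations, since it preserves $\Lambda(\Gamma)$, and so it is
cyclic. Choose generators $\theta_1,\ldots,\theta_k$ of these maximal
parabolic subgroups, one for each conjugacy class that occurs. Let
$B_i(\epsilon)$ be the horoball $\{x:d(x,\theta_ix)<\epsilon\}$, and
let $V(\epsilon)\subset N$ be the image of $\bigcup_iB_i(\epsilon)$. We
use Ahlfors' theorem in the following form.

\begin{lemma}\label{thick}
The surface $S$ has finitely many components, and $W(r)-V(\epsilon)$ is
compact for all $r,\epsilon>0$.
\end{lemma}

\begin{proof}
The first claim holds because $S$ is a continuous image of
$\Omega(\Gamma)/\Gamma$. Normalize at a puncture as above, and
translate so that the maximum of $\im$ on $\Lambda(\Gamma)\cap\CC$ is
attained at $0$. In the upper half-space model, $CH$ lies over
$\{\im w\le0\}$ and contains the vertical line over $0$. If $z=x+iy$
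with $0\le x\le1\le y$, the horoball at $z$ of Euclidean radius $2y$
meets this line. So the point $(w,t)$ at which horoballs at $z$ first
touch $CH$ satisfies
\[ y^2\le|w-z|^2+t^2\le4yt, \]
whence $t\ge y/4$. This point is at distance $1$ from $\eta(z)$.
Therefore the closed $r$-ball about $\eta(z)$ projects into
$V(\epsilon)$ once $y$ is large. It follows that the closed set
$W(r)-V(\epsilon)$ lies within distance $r$ of the image of a compact
subset of $\Omega(\Gamma)/\Gamma$.
\end{proof}

We also need to know that the convexity of $C$ survives small
perturbations.

\begin{lemma}\label{curvature}
A smooth arc in $\HH$ with endpoints in $C$ and with geodesic curvature
at most $1/2$ is contained in $C$.
\end{lemma}

\begin{proof}
If not, the distance to $CH$ along the arc has a maximum $\delta>1$ at
an interior point $x$. Let $y\in CH$ be nearest to $x$. The plane
through $y$ orthogonal to $[x,y]$ bounds a half-space containing $CH$.
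The arc stays in the closed $\delta$-neighborhood of this half-space
and touches its boundary at $x$. Both principal curvatures of that
boundary equal $\tanh\delta$, so the arc has curvature at least
$\tanh\delta>1/2$ at $x$.
\end{proof}

\section{The main result}

We now prove Theorem 3.1 of \cite{AC2}.

\begin{theorem}[Anderson and Canary]\label{main}
Suppose that $G$ is finitely generated and torsion-free, and that
$\rho\in\calD(G)$ is the algebraic limit of a type-preserving sequence
$\{\rho_j\}$ in $\calD(G)$. If $\Omega(\rho(G))\ne\emptyset$, then the
convergence is strong and $\Lambda(\rho_j(G))\to\Lambda(\rho(G))$.
\end{theorem}

By Lemma \ref{abelian} we may take $G$ to be non-abelian. Write
$\Gamma=\rho(G)$, $\Gamma_j=\rho_j(G)$ and $N_j=\HH/\Gamma_j$, and
adopt the notation of Section \ref{hull} for $\Gamma$. It is enough to
show that every subsequence has a further subsequence satisfying the
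conclusions. We may therefore assume that $\{\Gamma_j\}$ converges
geometrically to a group $\hG\supset\Gamma$, which is discrete and
torsion-free by Lemma \ref{discrete}.

There are three steps. Step 1 records two algebraic properties of the
inclusion $\Gamma\subset\hG$. Step 2 deduces from them that distinct
$\hG$-translates of $C$ have compact intersection. Step 3 uses this to
confine orbits of $\Gamma_j$ to half-spaces which converge to the
supporting half-spaces of $C$.

\bigskip\noindent
{\bf Step 1:} The ingredients of this step are known. The argument for
(1) below is of a type used in \cite{ACCS} and \cite{AC1}. For (2), we
extend the approximating representations to finitely generated
subgroups of $\hG$ (compare Section 2 of \cite{BS}), and then repeat
the usual proof that a retract of a residually finite group is
separable (see, for example, \cite{Mi}).

\begin{proposition}\label{algebra}
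The inclusion $\Gamma\subset\hG$ has the following properties.
\begin{enumerate}
\item The subgroup $\Gamma$ is malnormal: if $\gamma\in\hG-\Gamma$,
then $\Gamma\cap\gamma\Gamma\gamma^{-1}$ is trivial.
\item For each finite set $F\subset\hG-\Gamma$ and each $\gamma\in\hG$,
there is a finite index subgroup $\Gamma'$ of $\Gamma$ such that
$\gamma^{-1}\Gamma'\gamma$ is disjoint from $\Gamma F\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\gamma=\lim\rho_j(g_j)$ conjugates $\rho(a)\ne1$ to
$\rho(b)$. By Lemma \ref{discrete}(1), there is $J$ such that
$g_jag_j^{-1}=b$ for $j\ge J$. Then $g_J^{-1}g_j$ lies in the
centralizer $A$ of $a$, and
$\rho_j(g_J^{-1}g_j)\to\rho(g_J)^{-1}\gamma$. Lemma \ref{abelian} puts
this limit in $\rho(A)$, so $\gamma\in\Gamma$. This proves (1).

For (2), let $H=\langle\Gamma,F,\gamma\rangle$. Choose generators
$h_1,\ldots,h_n$ of $H$ which include generators of $\Gamma$, and write
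$h_i=\lim\rho_j(g_{i,j})$, taking $g_{i,j}=\rho^{-1}(h_i)$ when
$h_i\in\Gamma$. Each relation among the $h_i$ defines an algebraic
subset of the affine variety $\PSL^n$. By Hilbert's basis theorem,
there are finitely many relations whose common solutions satisfy all
the others. By Lemma \ref{discrete}(1), the tuple
$(\rho_j(g_{i,j}))_i$ satisfies these finitely many relations when $j$
is large, and so it defines a homomorphism $H\to\Gamma_j$. Fix such a
$j$ and compose with $\rho\circ\rho_j^{-1}$. The result is a
homomorphism $\varphi:H\to\Gamma$ which is the identity on $\Gamma$.

For $h\in F$ we have $\varphi(h)\ne h$. Finitely generated linear
groups are residually finite (Mal'cev \cite{Mal}), so there is a
homomorphism $q$ from $H$ to a finite group with
$q(\varphi(h))\ne q(h)$ for all $h\in F$. The subgroup
\[ H'=\{h\in H: q(\varphi(h))=q(h)\} \]
contains $\Gamma$ and misses $F$, so it misses $\Gamma F\Gamma$. Let
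$\Gamma'=\Gamma\cap\ker q$. Both $q$ and $q\circ\varphi$ are trivial on
$\Gamma'$, and hence on $\gamma^{-1}\Gamma'\gamma$. Thus
$\gamma^{-1}\Gamma'\gamma\subset H'$.
\end{proof}

\medskip\noindent
{\bf Step 2:} This step concerns only the pair $\Gamma\subset\hG$, and
the sequence plays no part in it. The use of separability to keep
translates of a set apart goes back to Scott \cite{Sc}; our count of
translates is akin to Yang's proof that separable subgroups have
bounded packing \cite{Ya}.

\begin{proposition}\label{overlap}
For every $\gamma\in\hG-\Gamma$, the set $C\cap\gamma C$ is compact.
Moreover, there is a compact set $K\subset\HH$ such that $\Gamma K$
contains all of these intersections.
\end{proposition}

\begin{proof}
We first thicken $\partial C$ to a connected set. Take a ball $B$,
centered at a point of $\partial C$, whose radius $r$ is so large that
$B$ meets its translates by a finite generating set of $\Gamma$ and
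that its image in $N$ meets every component of $S$. Then $\Gamma B$ is
connected and meets every component of $\partial C$. Hence the closed
$r$-neighborhood $Y$ of $\partial C$ is connected. By Lemma
\ref{thick}, for each $\epsilon>0$ there is a compact set
$K_\epsilon\subset\HH$ such that every point of $Y-\Gamma K_\epsilon$
is moved less than $\epsilon$ by a non-trivial element of $\Gamma$.

\medskip
(a) {\em A compact set $L$ meets $\gamma Y$ for only finitely many
cosets $\gamma\Gamma$ in $\hG$.}

Choose $\epsilon$ so that no non-trivial element of $\hG$ moves a point
of $L$ less than $\epsilon$. Then
$L\cap\gamma Y\subset\gamma\Gamma K_\epsilon$, and only finitely many
elements of $\hG$ carry a point of $K_\epsilon$ into $L$.

\medskip
(b) {\em There is a finite set $F\subset\hG-\Gamma$ such that, if
$\gamma\in\hG$ lies outside $\Gamma\cup\Gamma F\Gamma$, then $C$ and
$\gamma C$ are disjoint or one contains the other.}

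Let $\gamma\in\hG-\Gamma$ and $x\in Y\cap\gamma Y$. Suppose that
neither $x$ nor $\gamma^{-1}x$ lies in $\Gamma K_\mu$. Then $x$ is
moved less than $\mu$ by non-trivial elements $a\in\Gamma$ and
$b\in\gamma\Gamma\gamma^{-1}$, which must commute. Malnormality gives
first $b\in\Gamma$ and then $\gamma\in\Gamma$, a contradiction. So
$K_\mu$ meets $g\gamma Y$ or $g\gamma^{-1}Y$ for some $g\in\Gamma$. By
(a), the elements $\gamma\in\hG-\Gamma$ with
$Y\cap\gamma Y\ne\emptyset$ thus form finitely many double cosets of
$\Gamma$. Let $F$ be a set of representatives.

Now suppose that $Y\cap\gamma Y=\emptyset$. The connected set
$\gamma Y$ misses $\partial C$, so it lies in $C$ or is disjoint from
$C$. If $\gamma Y\subset C$, then passing to accumulation points in
$\rs$ gives $\gamma\Lambda(\Gamma)\subset\Lambda(\Gamma)$, and so
$\gamma C\subset C$. In the same way, either $C\subset\gamma C$ or $Y$
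is disjoint from $\gamma C$. In the one remaining case,
$C\cap\gamma\partial C$ and $\partial C\cap\gamma C$ are both empty.
Then $C\cap\gamma C$ is a proper subset of $\HH$ with empty frontier,
so it is empty. This proves (b).

\medskip
Given $\gamma\in\hG-\Gamma$, let $\Gamma'$ be the subgroup provided by
Proposition \ref{algebra}(2) for $F$ and $\gamma$. If $g\in\Gamma'$ is
non-trivial, then $\gamma^{-1}g\gamma$ lies neither in $\Gamma F\Gamma$
nor, by malnormality, in $\Gamma$. Hence, by (b),
\begin{equation}\label{star}
\text{$\gamma C$ and $g\gamma C$ are disjoint or nested, for all
$g\in\Gamma'-\{1\}$.}\tag{$*$}
\end{equation}

(c) {\em No $\gamma\in\hG-\Gamma$ satisfies $C\subset\gamma C$ or
$\gamma C\subset C$.}

By symmetry it is enough to rule out $C\subset\gamma C$. Take
$g\in\Gamma'-\{1\}$. Both $\gamma C$ and $g\gamma C$ contain $C$, so by
\eqref{star} they are nested. Replacing $g$ by its inverse if need be,
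we have $g\gamma C\subset\gamma C$, and therefore
\[ C\subset g^n\gamma C\subset\gamma C\qquad\text{for all }n\ge0. \]
A fixed segment from a point of $C$ to a point outside $\gamma C$ then
meets $g^n\gamma\partial C$ for all $n\geq 0$. The cosets
$g^n\gamma\Gamma$ are distinct by malnormality, which contradicts (a).

\medskip
(d) {\em For $\gamma\in\hG-\Gamma$, the set $\partial C\cap\gamma C$ is
bounded.}

By (c) and \eqref{star}, the set $\gamma C$ is disjoint from
$g\gamma C$ for all $g\in\Gamma'-\{1\}$. So a point of $\HH$ lies in
$g\gamma C$ for at most $[\Gamma:\Gamma']$ elements $g\in\Gamma$. If
$g\gamma C$ meets a ball of radius $s$, it contains a unit ball inside
the concentric ball of radius $s+2$. Comparing volumes, we find an
integer $n(s)$ such that any ball of radius $s$ meets $g\gamma C$ for
at most $n(s)$ elements $g\in\Gamma$.

Put $\epsilon=1/n(1)$. If some $g\in\Gamma-\{1\}$ moved a point
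$x\in\gamma C$ less than $\epsilon$, the unit ball about $x$ would meet
$g^i\gamma C$ for $i=0,\ldots,n(1)$, which is one element too many.
Hence $\partial C\cap\gamma C\subset\Gamma K_\epsilon$. Applying the
count to a ball containing $K_\epsilon$ shows that $\gamma C$ meets
only finitely many $\Gamma$-translates of $K_\epsilon$. This proves
(d).

\medskip
By (d), applied to $\gamma$ and to $\gamma^{-1}$, the frontier of
$C\cap\gamma C$ lies in a ball. The exterior of this ball is connected,
and it is not contained in $C$ because $\Omega(\Gamma)\ne\emptyset$. So
it misses $C\cap\gamma C$, which is therefore compact.

Finally, (b) and (c) show that $C\cap\gamma C$ is empty for $\gamma$
outside $\Gamma\cup\Gamma F\Gamma$. For $a,b\in\Gamma$ and $h\in F$ we
have $C\cap ahbC=a(C\cap hC)$. We may thus take
$K=\bigcup_{h\in F}(C\cap hC)$.
\end{proof}

\medskip\noindent
{\bf Step 3:} We cut $C/\Gamma$ along a surface far from $S$, carry the
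part containing $S$ over to $N_j$, and cap it off with part of a cover
of $N_j$. Convex boundary components are allowed to be merely immersed,
while the others must be embedded. This scheme is due to Biringer and
Souto \cite{BS}, who use it for compact cores.

The comparison maps come from the usual partition of unity construction
for deforming a hyperbolic structure (compare Canary, Epstein and Green
\cite{CEG}). Let $\sigma$ denote the hyperbolic metric of $N$, and let
$K$ be as in Proposition \ref{overlap}.

\begin{lemma}\label{maps}
There are smooth maps $\tf_j:\HH\to\HH$, converging to the identity in
$C^\infty$ on compact sets and satisfying
$\tf_j\circ\rho(g)=\rho_j(g)\circ\tf_j$ for all $g\in G$, whose
quotient maps $f_j:N\to N_j$ have the following properties. Let $r>0$,
and let $T$ be a closed subset of $W(r)$ contained in
$(C-\Gamma K)/\Gamma$. Then, for all large $j$,
\begin{enumerate}
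\item the pull-back $\sigma_j$ of the metric of $N_j$ by $f_j$ is a
Riemannian metric on $W(r)$, which is $2$-bilipschitz to $\sigma$ and
whose geodesics have curvature at most $1/2$ with respect to $\sigma$;
\item the restriction of $f_j$ to $T$ is proper and injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\theta_i=\rho(a_i)$, and use Lemma \ref{abelian} to choose
$\beta_{i,j}\to1$ conjugating $\rho(a_i)$ to $\rho_j(a_i)$. Set
$V=V(\mu/2)$. Cover $N$ by the components of $V(\mu)$ and a locally
finite family of embedded open balls disjoint from $V$. Lift a
subordinate smooth partition of unity to a family $\{\phi_U\}$ on
$\HH$, indexed by the components $U$ of the preimages of the members of
the cover. By the Margulis lemma, the sets $U$ over $V(\mu)$ are the
translates of the horoballs $B_i(\mu)$.

Put $A_{U,j}=\beta_{i,j}$ for $U=B_i(\mu)$, put $A_{U,j}=1$ for one
lift $U$ of each ball, and extend by the rule
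$A_{\rho(g)U,j}=\rho_j(g)A_{U,j}\rho(g)^{-1}$. This is consistent
because $B_i(\mu)$ has stabilizer $\langle\theta_i\rangle$. For each
$U$ we have $A_{U,j}\to1$. In the hyperboloid model, where isometries
are linear, let $\tf_j(x)$ be the point of $\HH$ on the ray through the
future timelike vector
\[ \sum_U\phi_U(x)A_{U,j}(x). \]
These maps are equivariant, converge smoothly to the identity on
compact sets, and agree with $\beta_{i,j}$ on $B_i(\mu/2)$. Thus
$\sigma_j=\sigma$ on $V$, while $\sigma_j\to\sigma$ smoothly on the
compact set $W(r)-V$. The metrics and their connections therefore
converge uniformly on $W(r)$, which gives (1).

For $\epsilon\le\mu/2$, each point of $f_j(V(\epsilon))$ lies on an
essential loop of length less than $\epsilon$. So a given compact
subset of $N_j$ misses $f_j(V(\epsilon))$ for small $\epsilon$. As
$T-V(\epsilon)$ is compact, $f_j|_T$ is proper.

Next, $f_j$ is injective on $V$. Indeed, suppose that
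$\beta_{i,j}x=\rho_j(g)\beta_{l,j}y$ with $x\in B_i(\mu/2)$ and
$y\in B_l(\mu/2)$. This point is moved less than $\mu$ by both
$\rho_j(a_i)$ and $\rho_j(ga_lg^{-1})$, so $a_i$ commutes with
$ga_lg^{-1}$. By the choice of the $\theta_i$, this forces $i=l$ and
$g\in\langle a_i\rangle$, and then $x=\rho(g)y$.

Suppose, finally, that for infinitely many $j$ there are distinct
points $x_j,y_j\in T$ with $f_j(x_j)=f_j(y_j)$. They are not both in
$V$, so we may assume that $x_j$ lies in the compact set $T-V$. By
Lemma \ref{discrete}(3), the essential loops through $f_j(x_j)$ have
length at least some $\epsilon\in(0,\mu/2)$ independent of $j$. Hence
$y_j$ lies in the compact set $T-V(\epsilon)$. Along a subsequence,
choose lifts $\tilde x_j\to x$ and $\tilde y_j\to y$, so that
$x,y\in C-\Gamma K$, and write
\[ \tf_j(\tilde x_j)=\rho_j(g_j)\tf_j(\tilde y_j). \]
Along a further subsequence, $\rho_j(g_j)$ converges to some
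$\gamma\in\hG$ with $x=\gamma y$. Proposition \ref{overlap} shows that
$\gamma\in\Gamma$, and after changing the lifts $\tilde y_j$ we may
assume that $\gamma=1$. Then $g_j=1$ for large $j$, by Lemma
\ref{discrete}(1). So $\tf_j$ identifies two distinct points which both
tend to $x$. This is impossible, since $\tf_j$ tends to the identity in
$C^1$ near $x$.
\end{proof}

\begin{proposition}\label{halfspace}
Let $o\in\partial C$, and let $Q\supset C$ be a closed half-space with
$o\in\partial Q$. Let $o_j=\tf_j(o)$ and, for large $j$, let $Q_j$ be
the closed half-space whose tangent cone at $o_j$ is the image under
$d\tf_j$ of the tangent cone of $Q$ at $o$. Then
$\Gamma_jo_j\subset Q_j$ for all large $j$.
\end{proposition}

\begin{proof}
Let $\bar o\in S$ be the image of $o$. Choose finitely many geodesic
loops at $\bar o$ which generate $\pi_1(N,\bar o)$; they lie in
$C/\Gamma$. Choose a smooth function $\psi$ on $N$ with
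$|\psi-d(\cdot,S)|<1$, and a regular value $R>1$ so large that $\psi<R$
on these loops and on the image of $K$. Set
\[
M=\{x\in C/\Gamma:\psi(x)\le R\},\qquad
T=\{x\in C/\Gamma:\psi(x)=R\}.
\]
Then $M$ is closed in $N$, lies in the interior of $W(R+2)$, and is a
manifold with boundary $S\sqcup T$. The smooth surface $T$ may be
empty, disconnected or non-compact. Fix $j$ large enough for Lemma
\ref{maps} to apply to $T$ with $r=R+2$, and give $M$ the hyperbolic
metric $\sigma_j$.

The surface $f_j(T)$ is properly embedded in $N_j$. It has a positive
side, corresponding to the direction in which $\psi$ increases. Cut
$N_j$ open along it, and call the two resulting copies of the surface
$T^+$ and $T^-$, where $T^+$ borders the positive side. Take copies of
the cut manifold indexed by $n\ge0$, and glue $T^-$ in the $n$th copy
to $T^+$ in the $(n+1)$st. This produces a complete, possibly
disconnected, hyperbolic manifold $Z$ whose boundary is $T^+$ in the
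$0$th copy. Attach $Z$ to $M$ by $f_j|_T$ to form
\[ P=M\cup_TZ . \]
Let $p:P\to N_j$ be $f_j$ on $M$ and the natural projection on $Z$.
Near $T$, the map $p$ sends $M$ to the negative side of $f_j(T)$ and
$Z$ to the positive side. Hence $P$ is a hyperbolic manifold with
boundary $S$, and $p$ is a local isometry.

The manifold $P$ is locally convex. This needs checking only near $S$,
where Lemmas \ref{maps}(1) and \ref{curvature} show that a short
$\sigma_j$-geodesic with endpoints in $C/\Gamma$ stays in $C/\Gamma$.

It is also complete, since every path $c:[0,1)\to P$ of finite length
has a limit. This is clear if $c$ eventually stays in $Z$, and follows
from Lemma \ref{maps}(1) if $c$ eventually stays in $M$. Otherwise
$c(t_n)\in T$ for some $t_n\to1$. The points $p(c(t_n))$ form a bounded
set and $f_j|_T$ is proper, so the points $c(t_n)$ accumulate. Having
finite length, $c$ then converges.

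Now let $g\in G$. As $M$ contains our generating loops, there is a
rectifiable loop in $P$ based at $\bar o$ whose image under $p$ lifts
to a path from $o_j$ to $\rho_j(g)o_j$. The component of $P$ containing
$\bar o$ is a complete, locally compact length space. By the
Hopf--Rinow and Arzel\`a--Ascoli theorems, the based homotopy class of
this loop has a shortest member $c$. Local convexity makes $p\circ c$ a
geodesic loop, so its lift is the segment $[o_j,\rho_j(g)o_j]$. Near
$\bar o$ the manifold $P$ coincides with $C/\Gamma$, and $\tf_j$ is a
diffeomorphism near $o$. So, for $g\neq1$, an initial piece of this
segment is the image under $\tf_j$ of a smooth arc in $C\subset Q$
starting at $o$. The initial vector of the segment thus lies in the
tangent cone of $Q_j$, and so $\rho_j(g)o_j\in Q_j$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{main}]
Let $z\in\Omega(\Gamma)$ and $o=\eta(z)$. The plane through $o$
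orthogonal to the ray $[o,z)$ bounds a closed half-space $Q\supset C$
whose closed disc at infinity does not contain $z$. The half-spaces
$Q_j$ of Proposition \ref{halfspace} converge to $Q$, and
$\Gamma_jo_j\subset Q_j$ for large $j$. We draw two consequences.

First, a fixed neighborhood of $z$ misses $\Lambda(\Gamma_j)$ for all
large $j$. So every accumulation point of a sequence
$\{z_j\in\Lambda(\Gamma_j)\}$ lies in $\Lambda(\Gamma)$. On the other
hand, the attracting fixed points of loxodromic elements $\rho(g)$ are
dense in $\Lambda(\Gamma)$, and each is the limit of the attracting
fixed points of the $\rho_j(g)$. Hence
$\Lambda(\Gamma_j)\to\Lambda(\Gamma)$.

Second, $\hG o\subset Q$ because $o_j\to o$, so $z\notin\Lambda(\hG)$.
Thus $\Lambda(\hG)=\Lambda(\Gamma)$, and every $\gamma\in\hG$ satisfies
$\gamma C=C$. Since $C$ is not compact, Proposition \ref{overlap} gives
$\hG=\Gamma$.
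\end{proof}

\section{Generalizations}

Two of the hypotheses of Theorem \ref{main} can be relaxed. Evans
\cite{Ev} showed that only one direction of the type-preserving
condition is needed, and torsion is allowed in Section 4 of \cite{AC2}.
Our argument gives both extensions.

\begin{theorem}\label{general}
Suppose that $G$ is finitely generated and that $\rho\in\calD(G)$ is
the algebraic limit of a sequence $\{\rho_j\}$ in $\calD(G)$. Assume
that $\rho_j(g)$ is parabolic for all $j$ whenever $\rho(g)$ is
parabolic. If $\Omega(\rho(G))\ne\emptyset$, then the convergence is
strong and $\Lambda(\rho_j(G))\to\Lambda(\rho(G))$.
\end{theorem}

\begin{proof}
The proof of Lemma \ref{abelian} uses only the present assumption on
parabolics, since $\rho_j(a)$ is loxodromic for large $j$ whenever
$\rho(a)$ is. So the proof of Theorem \ref{main} settles the
torsion-free case. In general, Selberg's lemma \cite{Se} gives a
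torsion-free subgroup $G_0$ of finite index in $G$. Passing to $G_0$
changes none of the limit sets, so they converge. If
$\rho_j(g_j)\to\gamma$ along a subsequence, we may assume that the
$g_j$ lie in a single coset $gG_0$. Strong convergence on $G_0$ then
gives $\rho(g)^{-1}\gamma\in\rho(G_0)$, so $\gamma\in\rho(G)$.
\end{proof}

\end{document}
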